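\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}

\title{Gromov-Hausdorff Approximation of $d$-Dimensional Geodesic Spaces by Metric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every compact geodesic space is a Gromov-Hausdorff limit of finite metric graphs. We determine how many cycles these graphs need in the worst case, up to an additive constant in the exponent. For a space of dimension $d$, error $\e$ is achieved with $O(\e^{-(2d-1)})$ cycles. For every $d\ge 3$ we construct a continuous conformal metric on the cube, arbitrarily close to the flat one, that needs more than $\e^{-(2d-3)}$ cycles for all small $\e$. For the flat cube, $\e^{-d}$ cycles are enough up to a logarithmic factor. The obstruction applies to every kind of summary: the entropy exponent of the class of $d$-dimensional geodesic spaces is larger than $2d-3$ and at most $2d-2$.
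\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
A metric graph with few cycles is a convenient summary of metric data. Chazal and Sun \cite{CS} showed that if a geodesic space is close to such a graph, then the Reeb graph of a distance function approximates it. Their guarantee is a multiple of the thickness of the filaments. Below this scale a filament is a $d$-dimensional object, and more accuracy has to be paid for with more cycles. The exchange rate is described by the sequence
\[
\delta_k(X)=\inf\{d_{GH}(X,G) : G \text{ is a finite metric graph with } \beta_1(G)\le k\}
\]
of M\'emoli, Okutan and Wang \cite{MOW}, which bounds the performance of every graph approximation method. It tends to zero for each compact geodesic space $X$. How fast does it do so when $X$ has dimension $d$?

There are two natural guesses. An $\e$-net of $X$ has about $\e^{-d}$ points. A geodesic metric is determined by local data, so one may hope that about $\e^{-d}$ cycles suffice for error $\e$. This is especially plausible for a conformal metric, which is given by one function of $d$ variables. The pessimistic guess is that one cannot do much better than recording all $\e^{-2d}$ distances between net points. We prove that the pessimistic guess is right, even for conformal metrics.

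\paragraph{Contribution.}
Let $\cX(d,A)$ be the class of compact geodesic spaces of diameter at most $A$ in which every ball of radius $R$ can be covered by at most $A(R/r)^d$ balls of radius $r$, for all $0<r\le R$. For a positive continuous function $\omega$, let $X_\omega$ be the cube $[0,1]^d$ with length element $\omega\,|dz|$. If $\frac12\le\omega\le1$, then $X_\omega\in\cX(d,A)$ for all $A\ge A_0(d)$. Put
\[
\theta_d=\frac{(d-1)(2d+1)}{d+1}=2d-3+\frac{2}{d+1}.
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d\ge3$ be an integer.
\begin{itemize}
\item[(i)] For every $\eta\in(0,\frac12]$ there are a continuous function $\omega:[0,1]^d\to[1-\eta,1]$, smooth except at one point, and a constant $C$ such that
\[
\delta_k(X_\omega)\ \ge\ k^{-1/\theta_d}\,e^{-C\sqrt{\log k}}\qquad\text{for all } k\ge2 .
\]
\item[(ii)] Every $X\in\cX(d,A)$ satisfies $\delta_k(X)\le C(d,A)\,k^{-1/(2d-1)}$ for all $k\ge1$.
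\end{itemize}
\end{theorem}

Thus the worst-case number of cycles is $\e^{-2d+O(1)}$. For comparison, the flat cube has $\delta_k=O(k^{-1/d}\log k)$ (Remark \ref{rem:flat}), and $\theta_d>d$ for all $d\ge3$, starting with $\theta_3=7/2$. The construction behind (i) is local, so it fits in any open set, such as a thin tube around an embedded graph. Along a subsequence of values of $k$, the same exponent occurs for a generic continuous Riemannian metric on any closed $d$-manifold (Corollary \ref{cor:generic}).

The reason for (i) is that these spaces contain a great deal of information, which we can measure more precisely. Let $\cH_{d,A}(\e)$ be the binary logarithm of the least number of sets of Gromov-Hausdorff diameter at most $\e$ that cover $\cX(d,A)$. This is the number of bits needed to describe a member of the class with error $\e$.

\begin{theorem}\label{thm:entropy}
Let $d\ge3$ be an integer and $A\ge A_0(d)$. There is a constant $C$ such that, for all small $\e>0$,
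\[
\e^{-\theta_d}\,e^{-C\sqrt{\log(1/\e)}}\ \le\ \cH_{d,A}(\e)\ \le\ C\,\e^{-(2d-2)}\log(1/\e).
\]
The lower bound already holds for the spaces $X_\omega$ with $\omega$ smooth and $\frac12\le\omega\le1$. In dimension two, $\cH_{2,A}(\e)=O(\e^{-2}\log^4(1/\e))$.
\end{theorem}

The two exponents differ by less than one. Dimension three is the first in which the entropy exponent exceeds the dimension.

To prove the lower bounds we draw about $\e^{-\theta_d}$ fast curves in the cube, called \emph{threads}, and store one bit on each by charging or not charging a toll of about $\e$. Two difficulties have to be overcome.
\begin{itemize}
\item[-] A path may avoid a toll by taking a different route. Convexity makes the intended route the unique shortest one, but with a margin much smaller than $\e$. We enlarge the margin by recording the length of a route, modulo an integer, in its position.
\item[-] Polynomially many threads cross each $\e$-ball, and a path can move between neighbouring threads at a cost much smaller than $\e$. We arrange the threads according to the digits of their direction \emph{in reverse order}. A digit that is cheap to change then has to be corrected often.
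\end{itemize}

\paragraph{Related work.}
The reconstruction of a metric graph from data close to it was studied in \cite{ACC,CS,CHS}. M\'emoli, Okutan and Wang \cite{MOW} proved that the error of the Reeb graph of a distance function is at most $\delta_k(X)$ times a factor linear in $k$ and $\beta_1(X)$; see also Gelbukh \cite{Gel}. For a fixed space this gives lower bounds on $\delta_k$ of order $1/k$. Burago and Ivanov \cite{BI} approximated the Euclidean plane, with bounded additive error, by a graph of bounded degree with pinched edge lengths, and asked which other spaces can be approximated in this way. We know of no earlier example in which the necessary number of cycles exceeds $\e^{-d}$ by a power of $1/\e$.

In graph algorithms, Abboud and Bodwin \cite{AB} proved that distances cannot be compressed by storing independent bits on a family of unique shortest paths; see also \cite{ABP,HP}. We follow this strategy. Obtaining unique paths from convexity, and recording a convex quantity in an additional coordinate, are standard devices descending from Behrend \cite{Beh}; see \cite{Hes,CE}. Edge lengths that depend on the layer and select one route for each direction appear in \cite{BI} and in the work of Bodwin and Hoppenworth \cite{BH}. The incompressible graphs of \cite{AB,ABP,HP} are under no constraint on their dimension, whereas our examples must be $d$-dimensional at every scale. This is the source of both difficulties above. Tight lower bounds for spanners of doubling metrics are known \cite{La}, but the examples are ultrametrics, which are far from geodesic.

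Our upper bounds are simpler. They adapt the portals of Arora \cite{Aro}, and the saving in the flat case is the one familiar from Euclidean Steiner spanners \cite{LS}.

\medskip
Section \ref{sec:prelim} fixes notation. Section \ref{sec:encode} contains the construction, and Section \ref{sec:lower} derives the lower bounds from it. The graphs that give the upper bounds are built in Section \ref{sec:upper}. The remaining gaps are discussed in Section \ref{sec:discussion}.

\section{Preliminaries: metric graphs, distortion and conformal metrics}\label{sec:prelim}

We write $[m]=\{0,\dots,m-1\}$. The Euclidean norm is $|\cdot|$ and the supremum norm is $|\cdot|_\infty$. Unless stated otherwise, constants depend only on $d$ and $A$. An \emph{$\e$-net} is a subset that comes within distance $\e$ of every point.

A \emph{metric graph} is a finite connected graph with positive edge lengths, endowed with the shortest path metric. The interior points of the edges belong to the space. Its first Betti number is $\beta_1=\#\text{edges}-\#\text{vertices}+1$.

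\begin{definition}
The \emph{distortion} of a map $\varphi:X\to Y$ between metric spaces is the supremum of $|d_Y(\varphi(x),\varphi(x'))-d_X(x,x')|$ over $x,x'\in X$.
\end{definition}

We use two properties of the Gromov-Hausdorff distance \cite[Corollary 7.3.28]{BBI}. If $d_{GH}(X,Y)<\delta$, then some map $X\to Y$ has distortion less than $2\delta$. If some map $X\to Y$ has distortion at most $\delta$ and its image is a $\delta$-net, then $d_{GH}(X,Y)\le2\delta$.

For a lower semicontinuous function $\omega:\R^d\to[\frac12,1]$, let $d_\omega(z,z')$ be the infimum of $\int_\alpha\omega\,ds$ over rectifiable paths $\alpha$ from $z$ to $z'$. If $\omega=1$ outside $(0,1)^d$, then the nearest point projection onto the cube does not increase these integrals. In that case the metric of $X_\omega$ is the restriction of $d_\omega$. The next lemma allows us to work with weights that differ from $1$ only on curves.

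\begin{lemma}\label{lem:smooth}
Let $0<\eta\le\frac12$, and let $\omega_0:\R^d\to[1-\eta,1]$ be lower semicontinuous and equal to $1$ outside a compact subset of an open set $O$. Given $\delta>0$ and finitely many pairs of points, there is a smooth $\omega:\R^d\to[1-\eta,1]$, equal to $1$ outside $O$, such that $|d_\omega-d_{\omega_0}|\le\delta$ on these pairs.
\end{lemma}

\begin{proof}
The Lipschitz functions $\omega_m(z)=\inf_{z'}(\omega_0(z')+m|z-z'|)$, $m\ge1$, take values in $[1-\eta,1]$ and increase pointwise to $\omega_0$. For large $m$ they equal $1$ outside a compact subset of $O$. Join a given pair by paths $\alpha_m$ whose $\omega_m$-length is within $1/m$ of the infimum. Their Euclidean lengths are bounded, so after reparametrization a subsequence converges uniformly to a rectifiable path $\alpha$. Lower semicontinuity of length gives $\int_\alpha\omega_l\,ds\le\lim_m d_{\omega_m}$ for each $l$. By monotone convergence $d_{\omega_0}\le\lim_m d_{\omega_m}$, and the opposite inequality is clear. It remains to take $m$ large and mollify $\omega_m$ at a sufficiently small scale.
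\end{proof}

\section{Encoding information in a conformal metric}\label{sec:encode}

Let $d\ge3$ be an integer. This section is devoted to the following theorem.

\begin{theorem}\label{thm:encode}
There is a constant $C_0=C_0(d)$ with the following property. For $n\ge1$ put
\[
P_n=2^{(d-1)(2d+1)n^2},\qquad \e_n=2^{-(d+1)n^2-C_0n}.
\]
There are a set $\Gamma$ with $P_n$ elements, and points $q_\gamma^-,q_\gamma^+\in[0,1]^d$ and numbers $\ell_\gamma$ for $\gamma\in\Gamma$, such that every $\sigma:\Gamma\to\{0,1\}$ admits a smooth function $\omega_\sigma:\R^d\to[1-2^{-n},1]$, equal to $1$ outside $(0,1)^d$, with
\[
d_{\omega_\sigma}(q_\gamma^-,q_\gamma^+)\le\ell_\gamma\ \text{ if }\sigma(\gamma)=0,
\qquad
d_{\omega_\sigma}(q_\gamma^-,q_\gamma^+)\ge\ell_\gamma+\e_n\ \text{ if }\sigma(\gamma)=1 .
\]
\end{theorem}

We first solve a discrete version of the problem. We then draw the discrete model in $\R^d$, with the first coordinate playing the role of time, and finally choose the conformal factor. Throughout the section $n$ and $\sigma$ are fixed, and
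\[
D=d-1,\qquad H=6^D,\qquad K=16H,
\]
\[
r=2^n,\qquad W=r^n,\qquad Q=W^D,\qquad J=dn,\qquad T=r^J=QW,\qquad S=JT .
\]
The quantities $r$, $J$ and $K^J$ are all $2^{O(n)}$, so they are negligible compared with $W=2^{n^2}$.

\subsection{Threads and itineraries}

\paragraph{Tests.}
The model has $S$ steps. Write $i\in[S]$ as $i=Jt+(j-1)$ with $t\in[T]$ and $1\le j\le J$. Step $i$ \emph{tests} the interval $[a_i,b_i)$, where
\[
a_i=(t\bmod r^j)\,r^{J-j},\qquad b_i=a_i+r^{J-j}.
\]
The integers in this interval are the elements of $[T]$ with $j$ prescribed leading digits in base $r$. Cut $[S]$ into consecutive blocks of $Jr^j$ steps, called \emph{$j$-blocks}. In every $j$-block, each of the $r^j$ intervals of this kind is tested.

For $q\in[T]$ let $v_i(q)$ be $0$, $1$ or $2$ according as $q<a_i$, $a_i\le q<b_i$ or $q\ge b_i$. The three outcomes have integer prices
\[
\kappa_i(0)=0,\qquad\kappa_i(1)=a_i,\qquad\kappa_i(2)=a_i+b_i .
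\]
For $p\in[T]^D$ define $v_i(p)\in\{0,1,2\}^D$ coordinatewise. For $v\in\{0,1,2\}^D$ let $\kappa_i(v)$ be the sum of the prices of its coordinates. With $\bar p=p+(\frac12,\dots,\frac12)$ we have
\begin{equation}\label{eq:convex}
\kappa_i(v)-\kappa_i(v_i(p))-\langle\bar p,\,v-v_i(p)\rangle\ \ge\ 0,
\quad\text{with equality only if } v=v_i(p).
\end{equation}
Indeed, in one coordinate the two increments of $v\mapsto\kappa_i(v)-(q+\frac12)v$ are $a_i-q-\frac12$ and $b_i-q-\frac12$. They are nonzero, and they are negative exactly when $q\ge a_i$ and $q\ge b_i$ respectively.

\paragraph{Threads.}
A \emph{thread} is an element $\gamma=(x_0,c_0,p)$ of $\Gamma=[T]^D\times[Q]\times[T]^D$. Thus $|\Gamma|=T^{2D}Q=P_n$. Its \emph{direction} $p$ is constant. Its \emph{site} $x_i\in\Z^D$ and its \emph{checksum} $c_i\in[Q]$ evolve by
\[
x_{i+1}=x_i+v_i(p),\qquad c_{i+1}=c_i+\kappa_i(v_i(p))\bmod Q .
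\]
For each $0\le i\le S$ the triple $(x_i,c_i,p)$ determines $\gamma$. We write this triple as an \emph{address} $(y_1,\dots,y_{J+2})$ with entries in $\Z^D$:
\begin{itemize}
\item[-] for $j\le J$, $y_j\in[r]^D$ lists the $j$-th digits in base $r$ of the coordinates of $p$, where $j=1$ is the most significant digit;
\item[-] $y_{J+1}\in[W]^D$ lists the digits of $c_i$ in base $W$;
\item[-] $y_{J+2}=x_i$.
\end{itemize}
The entries have the increasing scales
\[
\lambda_j=(Kr)^{j-1}\quad(1\le j\le J+1),\qquad \lambda:=\lambda_{J+1}=K^JT,\qquad \Lambda:=\lambda_{J+2}=KW\lambda .
\]
Notice that the most significant digit of the direction has the smallest scale.

\paragraph{Costs.}
Let $\gamma\ne\gamma'$, and let $j$ be the largest index at which their addresses at time $i$ differ. The \emph{switching cost} is
\[
\rho_i(\gamma,\gamma')=\lambda_j\ \text{ if } j\le J+1,\qquad
\rho_i(\gamma,\gamma')=\Lambda\,|x_i(\gamma)-x_i(\gamma')|_\infty\ \text{ if } j=J+2 .
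\]
With $\rho_i(\gamma,\gamma)=0$ this is a metric on $\Gamma$, being a maximum of pseudometrics, one for each entry. The \emph{riding cost} of $\gamma=(x_0,c_0,p)$ during step $i$ is
\[
w_i(\gamma)=\frac{\lambda}{Q}\,\kappa_i(v_i(p))+\tau\,\sigma(\gamma),\qquad\text{where }\tau=\frac1{J^2r}.
\]
The first term is at most $2DT\lambda/Q=2D\Lambda/K$, so $0\le w_i\le\Lambda$. The total riding cost of $\gamma$ is $B(\gamma)+E\sigma(\gamma)$, where
\[
B(\gamma)=\frac\lambda Q\sum_{i\in[S]}\kappa_i(v_i(p)),\qquad E=\tau S=\frac{T}{Jr}\le\frac\lambda2 .
\]
An \emph{itinerary} for a thread $\gamma^*$ is a sequence of threads $\gamma_{-1},\gamma_0,\dots,\gamma_S$ with $\gamma_{-1}=\gamma_S=\gamma^*$. Its cost is
\[
\sum_{i=0}^{S-1}w_i(\gamma_i)+\sum_{i=0}^{S}\rho_i(\gamma_{i-1},\gamma_i).
\]
The next lemma says that the toll $E$ cannot be avoided.

\begin{lemma}\label{lem:toll}
If $\sigma(\gamma^*)=1$, then every itinerary for $\gamma^*$ costs at least $B(\gamma^*)+E$.
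\end{lemma}

\begin{proof}
Let $p$ be the direction of $\gamma^*$ and $p_i$ that of $\gamma_i$. Let $R$ be the total switching cost, and let $\Delta$ be the cost of the itinerary minus $B(\gamma^*)$. Let $e_i\ge0$ be the left side of \eqref{eq:convex} for $v=v_i(p_i)$, and put $\zeta_i=x_i(\gamma_i)-x_i(\gamma_{i-1})$. The itinerary starts and ends at the same sites as $\gamma^*$, so $\sum_i(v_i(p_i)-v_i(p))=-\sum_i\zeta_i$. Hence
\begin{equation}\label{eq:sum}
\sum_i\big(\kappa_i(v_i(p_i))-\kappa_i(v_i(p))\big)=\sum_ie_i-\sum_i\langle\bar p,\zeta_i\rangle .
\end{equation}

\emph{Some switch changes the site or the checksum.} Then $R\ge\lambda$. Moreover
\[
\frac\lambda Q|\langle\bar p,\zeta_i\rangle|\le\frac{\lambda DT}{Q}|\zeta_i|_\infty=\frac DK\Lambda|\zeta_i|_\infty\le\frac12\rho_i(\gamma_{i-1},\gamma_i).
\]
By \eqref{eq:sum}, $\Delta\ge R/2\ge\lambda/2\ge E$.

From now on no switch changes the site or the checksum. Then all $\zeta_i$ vanish and
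\begin{equation}\label{eq:excess}
\Delta=\frac\lambda Q\sum_ie_i+R+\tau\sum_{i\in[S]}\sigma(\gamma_i).
\end{equation}

\emph{Some $e_i$ is positive.} The itinerary starts and ends with the same checksums as $\gamma^*$, so the left side of \eqref{eq:sum} is an integer divisible by $Q$. It equals $\sum_ie_i>0$. Therefore $\sum_ie_i\ge Q$, and $\Delta\ge\lambda\ge E$.

\emph{All $e_i$ vanish.} By \eqref{eq:convex}, $v_i(p_i)=v_i(p)$ for all $i\in[S]$. By induction $\gamma_i$ has the same site and checksum as $\gamma^*$ at time $i$, so $\gamma_i=\gamma^*$ whenever $p_i=p$.

Fix $j\le J$ and a $j$-block. For each coordinate of $p$, some step $i$ of the block tests the interval of length $r^{J-j}$ containing that coordinate. The outcome is $1$ for $p$, hence also for $p_i$. So $p_i$ and $p$ have the same $j$-th digit in that coordinate. Consequently, if $y_j(p_i)$ is constant on the block, it equals $y_j(p)$. If it is not constant, then a switch between two consecutive steps of the block costs at least $\lambda_j\ge r^{j-1}$. There are at most $R/r^{j-1}$ blocks of the second kind, so $y_j(p_i)\ne y_j(p)$ for at most $JrR$ steps.

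Summing over $j$, we find that $\gamma_i\ne\gamma^*$ for at most $J^2rR=R/\tau$ steps. Now \eqref{eq:excess} gives $\Delta\ge R+\tau(S-R/\tau)=E$.
\end{proof}

\subsection{Drawing the threads}

We now move the threads through $\R^D$ so that their distances always dominate a fixed fraction of the switching costs. Some care is needed because threads with different destinations are finely interleaved. Put $L=3\Lambda S$. Step $i$ occupies the time interval $[3\Lambda i,3\Lambda(i+1)]$, which is divided into three \emph{phases} of duration $\Lambda$.

\begin{lemma}\label{lem:draw}
There are continuous piecewise linear maps $f_\gamma:[0,L]\to[0,L]^D$, independent of $\sigma$ and of speed at most $3D$, such that for all $\gamma,\gamma'\in\Gamma$ and $i\in[S]$,
\[
192H\,|f_\gamma(t)-f_{\gamma'}(t)|\ \ge\
\begin{cases}
\rho_i(\gamma,\gamma')&\text{in the first and second phases of step } i,\\
\rho_{i+1}(\gamma,\gamma')&\text{in the second and third phases of step } i.
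\end{cases}
\]
\end{lemma}

\begin{proof}
At time $3\Lambda i$ we place $\gamma$ at $z_i(\gamma)=\sum_j\lambda_jy_j$, where $(y_j)$ is its address at time $i$. For any two addresses and any $j\le J+2$,
\begin{equation}\label{eq:tail}
\Big|\sum_{m<j}\lambda_m(y_m-y'_m)\Big|_\infty\le\sum_{m<j}\frac{\lambda_{m+1}}K\le\frac{2\lambda_j}K=\frac{\lambda_j}{8H}.
\end{equation}
In particular $|z_i(\gamma)-z_i(\gamma')|_\infty\ge\frac12\rho_i(\gamma,\gamma')$.

The increment of the address during step $i$ is determined by $v_i(p)$ and by the $D$ carries in the addition that updates the checksum. These data divide $\Gamma$ into at most $3^D2^D=H$ \emph{classes}, which we number by $h\in[H]$. For two threads in one class, $z_{i+1}(\gamma)-z_{i+1}(\gamma')=z_i(\gamma)-z_i(\gamma')$ and $\rho_{i+1}(\gamma,\gamma')=\rho_i(\gamma,\gamma')$. We move each class rigidly.

\emph{First phase.} In the plane of the first two coordinates of $\R^D$, let $\xi$ run at constant speed along the staircase with successive vertices
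\[
0,\quad \frac{(\lambda_1,\lambda_1)}{4H},\quad\frac{(\lambda_2,\lambda_1)}{4H},\quad\frac{(\lambda_2,\lambda_2)}{4H},\quad\frac{(\lambda_3,\lambda_2)}{4H},\quad\dots,\quad\xi_*=\frac{(\Lambda,\Lambda)}{4H}.
\]
A thread $\gamma$ of class $h$ follows $z_i(\gamma)+h\xi$. Its speed is at most $\frac12$.

Consider two threads of classes $h\ne h'$, and let $j$ be the largest index at which their addresses differ. The difference of their positions is
\[
\lambda_j y+b+(h-h')\xi,\qquad y\in\Z^D\setminus\{0\},\quad |b|_\infty\le\frac{\lambda_j}{8H},
\]
and $\rho_i\le\lambda_j|y|_\infty$. There are three possibilities, of which only the first occurs when $j=J+2$.
\begin{itemize}
\item[-] $|\xi|_\infty\le\lambda_j/(4H)$. Then $|(h-h')\xi|_\infty\le\lambda_j/4$, and the difference has norm at least $\frac12\lambda_j|y|_\infty$.
\item[-] The second coordinate of $\xi$ is $\lambda_j/(4H)$. Since $1\le|h-h'|<H$, the second coordinate of $(h-h')\xi$ is at distance at least $\lambda_j/(4H)$ from $\lambda_j\Z$. The difference has norm at least $\lambda_j/(8H)$.
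\item[-] The first coordinate of $\xi$ is at least $\lambda_{j+1}/(4H)$. By \eqref{eq:tail}, $|\lambda_jy+b|_\infty\le\lambda_{j+1}/(8H)$. The difference has norm at least $\lambda_{j+1}/(8H)$.
\end{itemize}
In all cases the distance is at least $\rho_i/(8H)$.

\emph{Second phase.} A thread $\gamma$ of class $h$ moves from $z_i(\gamma)+h\xi_*$ to $z_{i+1}(\gamma)+h\xi_*$. We change one coordinate at a time, linearly and simultaneously for all threads, spending time $\Lambda/D$ on each. Since $|z_{i+1}(\gamma)-z_i(\gamma)|_\infty\le2\Lambda+\Lambda/K$ and $|h\xi_*|_\infty\le\Lambda/4$, the speed is at most $3D$ and the thread stays within $3\Lambda$ of both $z_i(\gamma)$ and $z_{i+1}(\gamma)$ in the supremum norm.

At any moment one of the first two coordinates is at rest. For threads of classes $h\ne h'$, the difference in this coordinate is within $\Lambda/(8H)$ of $(h-h')\Lambda/(4H)+\Lambda\Z$, by \eqref{eq:tail}. Writing $\rho=\max(\rho_i,\rho_{i+1})$, their distance is therefore at least
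\[
\max\Big(\frac{\Lambda}{8H},\ \frac\rho2-6\Lambda\Big)\ \ge\ \frac{\rho}{192H}.
\]
For the last inequality, use the first term if $\rho\le24\Lambda$ and the second otherwise.

\emph{Third phase.} The thread follows $z_{i+1}(\gamma)+h\xi$ while $\xi$ runs backwards along the staircase. The argument of the first phase applies to the addresses at time $i+1$.

Finally, all coordinates stay between $0$ and $(T+2S)\Lambda\le L$.
\end{proof}

\subsection{Bounding the length of all paths}

A path in $\R^d$ can change threads at any time, leave the threads, or travel backwards. We control all these possibilities at once by turning Lemma \ref{lem:toll} into a Lipschitz function. Let $g_\gamma(t)=w_i(\gamma)/\Lambda$ during the second phase of step $i$, and $g_\gamma(t)=0$ during the other phases. Thus $0\le g_\gamma\le1$ and $\int_0^Lg_\gamma\,dt=B(\gamma)+E\sigma(\gamma)$. Put $M=600HD$.

\begin{lemma}\label{lem:potential}
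Suppose that $\sigma(\gamma^*)=1$. There is a function $U:\Gamma\times[0,L]\to\R$, continuous in $t$ and affine on each phase, such that
\begin{itemize}
\item[(a)] $U(\gamma^*,0)=0$ and $U(\gamma^*,L)\ge B(\gamma^*)+E$;
\item[(b)] $-2\le\partial_tU(\gamma,t)\le g_\gamma(t)$ in the interior of each phase;
\item[(c)] $|U(\gamma,t)-U(\gamma',t')|\le M\big(|t-t'|+|f_\gamma(t)-f_{\gamma'}(t')|\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $F_0(\gamma)=\rho_0(\gamma^*,\gamma)$ and
\[
F_{i+1}(\gamma)=\min_{\gamma'\in\Gamma}\big(F_i(\gamma')+w_i(\gamma')+\rho_{i+1}(\gamma',\gamma)\big).
\]
Each $F_i$ is $1$-Lipschitz for $\rho_i$, and $F_S(\gamma^*)$ is the least cost of an itinerary for $\gamma^*$. Taking $\gamma'=\gamma$ gives $F_{i+1}\le F_i+w_i$. The difference of two sites changes by at most $2$ in each coordinate during a step, so $\rho_i\le\rho_{i+1}+2\Lambda$. Hence
\[
F_i(\gamma')+w_i(\gamma')+\rho_{i+1}(\gamma',\gamma)\ge F_i(\gamma')+\rho_i(\gamma',\gamma)-2\Lambda\ge F_i(\gamma)-2\Lambda ,
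\]
and $F_{i+1}\ge F_i-2\Lambda$.

Let $U(\gamma,\cdot)$ equal $F_i(\gamma)$ in the first phase of step $i$, equal $F_{i+1}(\gamma)$ in the third, and interpolate linearly in the second. Then (b) holds, and (a) follows from Lemma \ref{lem:toll}. Lemma \ref{lem:draw} gives $|U(\gamma,t)-U(\gamma',t)|\le192H|f_\gamma(t)-f_{\gamma'}(t)|$. Since $U(\gamma',\cdot)$ is $2$-Lipschitz and $f_{\gamma'}$ is $3D$-Lipschitz, (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:encode}]
Put $\eta=2^{-n}$ and $\mu=\sqrt\eta/(2M)$. By Lemma \ref{lem:draw}, the polygonal curves $t\mapsto(t,\mu f_\gamma(t))$ are pairwise disjoint and lie in $[0,L]^d$. Let $q_\gamma^-$ and $q_\gamma^+$ be their endpoints at $t=0$ and $t=L$. Cut the curves at their corners and at the ends of the phases. To each resulting closed segment $\Sigma$ assign the constant weight
\[
\omega_\Sigma=\Big(1-\frac\eta2\Big)\frac{1+\mu^2g_\gamma}{\sqrt{1+\mu^2|f_\gamma'|^2}}.
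\]
Both $\mu^2$ and $9D^2\mu^2$ are at most $\eta/4$, so $1-\eta\le\omega_\Sigma\le1$. Let $\omega_0(z)$ be the least weight of a segment containing $z$, and $\omega_0(z)=1$ if there is none. This function is lower semicontinuous. Put $\ell^0_\gamma=(1-\frac\eta2)(L+\mu^2B(\gamma))$. If $\sigma(\gamma)=0$, then the curve of $\gamma$ has $\omega_0$-length $\ell_\gamma^0$, so
\begin{equation}\label{eq:short}
d_{\omega_0}(q_\gamma^-,q_\gamma^+)\le\ell^0_\gamma .
\end{equation}

Now suppose that $\sigma(\gamma^*)=1$, and take $U$ from Lemma \ref{lem:potential}. On the union of the curves define
\[
u(t,\mu f_\gamma(t))=\Big(1-\frac\eta2\Big)\big(t+\mu^2U(\gamma,t)\big).
\]
By (c) and the Cauchy-Schwarz inequality, the Euclidean Lipschitz constant of $u$ is at most
\[
\Big(1-\frac\eta2\Big)\sqrt{(1+\mu^2M)^2+\mu^2M^2}\le\Big(1-\frac\eta2\Big)\sqrt{\Big(1+\frac\eta4\Big)^2+\frac\eta4}\le\Big(1-\frac\eta2\Big)\Big(1+\frac\eta2\Big)\le1 .
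\]
Extend $u$ to a $1$-Lipschitz function on $\R^d$. By (b), its restriction to each segment $\Sigma$ is $\omega_\Sigma$-Lipschitz.

Let $\alpha$ be any path parametrized by arc length. We claim that $|(u\circ\alpha)'(s)|\le\omega_0(\alpha(s))$ for almost every $s$. This is clear when $\alpha(s)$ lies on no segment. For a segment $\Sigma$, all but countably many points of $\alpha^{-1}(\Sigma)$ are accumulation points of this set. At such a point the derivative, if it exists, can be computed within $\alpha^{-1}(\Sigma)$, so its absolute value is at most $\omega_\Sigma$. There are finitely many segments, and the claim follows. Integrating and using (a), we obtain
\begin{equation}\label{eq:long}
d_{\omega_0}(q_{\gamma^*}^-,q_{\gamma^*}^+)\ge u(q_{\gamma^*}^+)-u(q_{\gamma^*}^-)\ge\ell^0_{\gamma^*}+\tfrac12\mu^2E .
\end{equation}

Apply Lemma \ref{lem:smooth} with $O=(-L,2L)^d$ and $\delta=\mu^2E/8$. By \eqref{eq:short} and \eqref{eq:long}, the resulting smooth function has the required properties, with thresholds $\ell_\gamma^0+\delta$ and gap $\mu^2E/4$. Neither the endpoints nor the thresholds depend on $\sigma$. Rescaling $O$ to $(0,1)^d$ turns the gap into
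\[
\frac{\mu^2E}{12L}=\frac{2^{-n}}{144\,M^2J^2rK^{J+1}\,WT}.
\]
Since $WT=2^{(d+1)n^2}$, this is at least $\e_n$ for a suitable $C_0$.
\end{proof}

\section{Lower bounds for graphs and entropy}\label{sec:lower}

A graph with few cycles may have many edges, but only a few of them matter for the distances between a given set of points.

\begin{lemma}\label{lem:count}
Let $Y$ be a set of $m\ge1$ points, $k\ge0$ an integer and $0<\e\le\Delta$. There is a family of at most $(2(m+k)\Delta/\e)^{C(m+k)}$ functions on $Y\times Y$, with $C$ absolute, that has the following property. If $G$ is a metric graph with $\beta_1(G)\le k$ and $\varphi:Y\to G$ has image of diameter at most $\Delta$, then $d_G(\varphi(\cdot),\varphi(\cdot))$ is uniformly within $\e$ of a member of the family.
\end{lemma}

\begin{proof}
We may assume that $\varphi$ is not constant. Choose a shortest path between each two points of $\varphi(Y)$, and let $G'$ be the union of these paths. It gives the same distances on $\varphi(Y)$ as $G$, and $\beta_1(G')\le k$. All its leaves belong to $\varphi(Y)$. Take as vertices the $m'\le m$ points of $\varphi(Y)$ and the $b$ other points of degree at least $3$. The number $e$ of edges satisfies $3b+m'\le2e\le2(b+m'+k)$. Hence $b\le m+2k$ and $e\le3(m+k)$.

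Every edge lies in one of the chosen paths, so its length is at most $\Delta$. Rounding the lengths up to multiples of $\e/(3(m+k))$ changes distances between vertices by at most $\e$. Counting the choices for the endpoints of the edges, the rounded lengths and $\varphi$ gives the bound.
\end{proof}

Fix a large $n$. Write $X_\sigma=X_{\omega_\sigma}$ and $d_\sigma=d_{\omega_\sigma}$ for the spaces of Theorem \ref{thm:encode}, and put $k_n=2^{-n}P_n$. Let $Y$ be a Euclidean $(\e_n/10)$-net of the cube with $m=O(\e_n^{-d})$ points. As $\omega_\sigma\le1$, it is also an $(\e_n/10)$-net of every $X_\sigma$. Since $d(d+1)<(d-1)(2d+1)$ for $d\ge3$, we have $m\le k_n$ for large $n$. Moving the points $q_\gamma^\pm$ to nearest points of $Y$ shows that
\begin{equation}\label{eq:separated}
\max_{Y\times Y}|d_\sigma-d_{\sigma'}|\ge\tfrac35\e_n\qquad\text{whenever }\sigma\ne\sigma'.
\end{equation}

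\begin{lemma}\label{lem:block}
For every large $n$ there is a $\sigma_n$ such that every map from $X_{\sigma_n}$ to a metric graph with $\beta_1\le k_n$ has distortion greater than $\e_n/10$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:count} with $k=k_n$, $\e=\e_n/10$ and $\Delta=2\sqrt d$. The family has $2^{O(n^2k_n)}$ members, which is fewer than $2^{P_n}$ for large $n$. If $X_\sigma$ maps to such a graph with distortion at most $\e_n/10$, then $d_\sigma$ is within $\e_n/5$ of a member of the family on $Y\times Y$. By \eqref{eq:separated}, a member can serve only one $\sigma$.
\end{proof}

We use these spaces as follows. Suppose that a compact connected manifold with a continuous Riemannian metric contains a Euclidean ball of radius $2\sqrt d\,s$. To \emph{insert block $n$} is to multiply the length element by a rescaled copy of $\omega_{\sigma_n}$ on the concentric cube of side $s$. A path between two points of this cube that leaves the ball has Euclidean length at least $3\sqrt d\,s$ inside the ball. Its length is therefore more than $\sqrt d\,s$, and it is longer than the straight segment. So the cube is isometric to $X_{\sigma_n}$ scaled by $s$, whatever the metric outside the ball. By Lemma \ref{lem:block}, the resulting space $X$ satisfies
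\begin{equation}\label{eq:insert}
\delta_{k_n}(X)\ge s\,\e_n/20 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $o$ be the centre of $[0,1]^d$. The balls of radius $4^{-n-2}$ centred at $o+(4^{-n},0,\dots,0)$, $n\ge1$, are disjoint and lie in the cube. Choose $n_0$ large, with $2^{-n_0}\le\eta$. Insert block $n$ in the $n$-th ball for every $n\ge n_0$, and put $\omega=1$ elsewhere. Then $\omega$ is smooth away from $o$. It is continuous at $o$ because $1-2^{-n}\le\omega\le1$ in the $n$-th ball. By \eqref{eq:insert},
\[
\delta_{k_n}(X_\omega)\ge2^{-(d+1)n^2-O(n)}.
\]
If $k_{n-1}<k\le k_n$, then $\log_2k=(d-1)(2d+1)n^2+O(n)$ and $\delta_k\ge\delta_{k_n}$. This gives the stated bound for $k>k_{n_0}$. The remaining values of $k$ are covered by enlarging $C$.
\end{proof}

\begin{corollary}\label{cor:generic}
Let $N$ be a closed connected smooth manifold of dimension $d\ge3$. For a dense $G_\delta$ set of continuous Riemannian metrics $g$ on $N$, in the $C^0$ topology,
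\[
\limsup_{k\to\infty}\,k^{1/\theta}\,\delta_k(N,g)=\infty\qquad\text{for every }0<\theta<\theta_d .
\]
\end{corollary}

\begin{proof}
Fix a rational $\theta\in(0,\theta_d)$ and an integer $l\ge1$. Consider the metrics for which $\delta_k(N,g)>l\,k^{-1/\theta}$ for some $k\ge l$. They form an open set, because $\delta_k$ is $1$-Lipschitz for $d_{GH}$. The set is also dense. Indeed, a $C^0$-small perturbation makes any metric Euclidean on a small ball, and inserting block $n$ in this ball is a further perturbation of relative size at most $2^{-n}$. By \eqref{eq:insert}, with $s$ fixed, the result belongs to the set when $n$ is large. Baire's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:entropy}]
Fix $\sigma'$. If $d_{GH}(X_\sigma,X_{\sigma'})<\e_n/20$, then some map $X_\sigma\to X_{\sigma'}$ has distortion less than $\e_n/10$. Restricting it to $Y$ and moving the images into $Y$ gives $\varphi:Y\to Y$ with
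\[
\max_{Y\times Y}|d_\sigma-d_{\sigma'}(\varphi(\cdot),\varphi(\cdot))|<\tfrac3{10}\e_n .
\]
By \eqref{eq:separated}, $\varphi$ determines $\sigma$. So a set of diameter less than $\e_n/20$ contains $X_\sigma$ for at most $m^m$ choices of $\sigma$. For large $n$ and $\e<\e_n/20$ we obtain $\cH_{d,A}(\e)\ge P_n-m\log_2m\ge P_n/2$. Take the largest $n$ with $\e<\e_n/20$. Then $\log_2(1/\e)=(d+1)n^2+O(n)$, and the bound follows.
\end{proof}

\section{Construction of approximating graphs}\label{sec:upper}

In this section $d>1$ may be any real number, and the notation of Section \ref{sec:encode} is no longer in use. Let $X\in\cX(d,A)$, rescaled to have diameter at most $1$, and let $0<\e\le\frac14$. Put $R_j=4^{-j}$ and let $J$ be the largest integer with $R_J\ge\e$. The construction depends on precisions $\eta_0,\dots,\eta_J$, to be chosen later, with $0<\eta_j\le R_j$ and $\eta_{j+1}\ge\eta_j/4$. It has three steps.

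\paragraph{Hubs.}
For $0\le j\le J$ let $Z_j$ be a maximal $R_j$-separated subset of $X$. For $z\in Z_j$ take a maximal $\eta_j$-separated subset $N$ of the ball $B(z,4R_j)$. It has $O((R_j/\eta_j)^d)$ points. By averaging over $t\in[2R_j,3R_j]$, there is a radius $t$ for which
\[
V(z)=\{h\in N:|d_X(z,h)-t|\le\eta_j\}
\]
has $O((R_j/\eta_j)^{d-1})$ points. Every point at distance exactly $t$ from $z$ is within $\eta_j$ of $V(z)$. Let $V_j$ be the union of the sets $V(z)$, $z\in Z_j$. Add $Z_J$ to $V_J$, and put $V_{J+1}=\emptyset$.

\paragraph{Edges.}
For each $j$, join every point of $V_j$ to the other points of $V_j\cup V_{j+1}$ within distance $40R_j$. The length of an edge is the distance in $X$ between its ends. Call this weighted graph $G_0$. A ball of radius $40R_j$ contains $O((R_j/\eta_j)^{d-1})$ points of $V_j\cup V_{j+1}$, and $|Z_j|=O(R_j^{-d})$. So the number of vertices and edges of level $j$ is
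\begin{equation}\label{eq:edges}
O\big(R_j^{\,d-2}\,\eta_j^{-(2d-2)}\big).
\end{equation}

\paragraph{Rungs.}
The midpoints of two long edges may be close in $X$ and far apart in $G_0$, so a last step is needed. Map each edge onto a geodesic of $X$ and subdivide it into equal pieces of length at most $R_J$, using as few as possible. Join each vertex, old or new, that is not a vertex of $Z_J$ to a point of $Z_J$ within $R_J$ of its image, by an edge of length $R_J$. Call the result $G$.

\begin{lemma}\label{lem:upper}
For $x,y\in Z_J$ we have $d_X(x,y)\le d_{G_0}(x,y)\le d_X(x,y)+4\sum_j\eta_j$. Moreover
\[
d_{GH}(X,G)=O\Big(\e+\sum_j\eta_j\Big),\qquad \beta_1(G)=O\Big(\e^{-1}\sum_jR_j^{\,d-1}\eta_j^{-(2d-2)}\Big).
\]
\end{lemma}

\begin{proof}
The first inequality is clear. If $d_X(x,y)<8R_J$, then $x$ and $y$ are equal or adjacent. Otherwise let $l$ be the least index with $8R_l\le d_X(x,y)$, so that $d_X(x,y)<32R_l$. Fix a geodesic from $x$ to $y$. For $l\le j\le J$ choose $z\in Z_j$ within $R_j$ of $x$. The geodesic meets the sphere selected around $z$ at a point $x_j$ with $R_j\le d_X(x,x_j)\le4R_j$. Define $y_j$ symmetrically. The points
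\[
x,\ x_J,\ \dots,\ x_l,\ y_l,\ \dots,\ y_J,\ y
\]
occur in this order on the geodesic. Replace $x_j$ and $y_j$ by points of $V_j$ within distance $\eta_j$. Consecutive points are then equal or adjacent in $G_0$, and the total length increases by at most $4\sum_j\eta_j$.

Mapping the rungs onto geodesics as well gives a $1$-Lipschitz map $G\to X$ whose image contains $Z_J$. Every point of $G$ is within $2R_J<8\e$ of $Z_J$. Hence $G$ is connected and the map has distortion $O(\e+\sum_j\eta_j)$. Finally, a vertex or an edge of level $j$ gives rise to $O(R_j/\e)$ edges of $G$, so the bound on $\beta_1(G)$ follows from \eqref{eq:edges}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Take $\eta_j=\e R_j^{1/4}$. Then $d_{GH}(X,G)=O(\e)$ and
\[
\beta_1(G)=O\Big(\e^{-(2d-1)}\sum_jR_j^{(d-1)/2}\Big)=O\big(\e^{-(2d-1)}\big).
\]
For large $k$, let $\e$ be a suitable multiple of $k^{-1/(2d-1)}$. For bounded $k$ use a one-point graph.
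\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:entropy}]
For $d>2$ take $\eta_j=\e R_j^{(d-2)/(4d-4)}$. By \eqref{eq:edges}, $G_0$ has $k=O(\e^{-(2d-2)})$ edges. For $d=2$ take $\eta_j=\e/J$, which gives $k=O(\e^{-2}\log^3(1/\e))$. In both cases the metric of $X$ on $Z_J$ is within $O(\e)$ of that of $G_0$, and $Z_J$ lies in one component of $G_0$. List the points of $Z_J$, with repetitions, by a fixed set of $O(\e^{-d})$ indices. Lemma \ref{lem:count} then associates with $X$ one of $2^{O(k\log(1/\e))}$ functions. Two spaces associated with the same function are at Gromov-Hausdorff distance $O(\e)$.
\end{proof}

\begin{remark}\label{rem:flat}
The flat cube needs fewer hubs. Put $\eta=\e/J$, and let $V(z)$ be a $\sqrt{\eta R_j}$-net of the sphere of radius $2R_j$ around $z$ in the cube, with $O((R_j/\eta)^{(d-1)/2})$ points. Now $R_j\le|x-x_j|\le3R_j$, so a segment $u$ of level $j$ in the proof of Lemma \ref{lem:upper} has length at least $R_j/4$. Moving its ends to hubs changes it by a vector $b$ with $|b|\le2\sqrt{\eta R_j}$, and
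\[
|u+b|\le|u|+\frac{\langle u,b\rangle}{|u|}+\frac{|b|^2}{2|u|}.
\]
The linear terms telescope to zero along the straight geodesic, and each quadratic term is at most $8\eta$. The error is therefore $O(\e)$. Each level contributes $O(\eta^{1-d}/\e)$ edges to $G$, so $\beta_1(G)=O((J/\e)^d)$. This gives $\delta_k=O(k^{-1/d}\log k)$.
\end{remark}

\section{Discussion}\label{sec:discussion}

We have shown that the local nature of a geodesic metric saves only a bounded amount in the exponent, compared with a table of all distances in a net. This holds even if the space is a cube and the metric is conformal and almost flat. By Theorem \ref{thm:encode}, it also applies to any data structure that reports distances in these metrics with additive error $\e$: such a structure needs $\e^{-\theta_d+o(1)}$ bits in the worst case.

Several questions remain open. First, we have not determined the exact exponents. For $d\ge3$, the exponent of the entropy lies between $\theta_d$ and $2d-2$, and that of the number of cycles between $\theta_d$ and $2d-1$. The checksum accounts for the gap between $\theta_d$ and $2d-2$, and the rungs for the remaining unit. Second, in dimension two the entropy gives no polynomial improvement over the size of a net, while Section \ref{sec:upper} uses $O(\e^{-3})$ cycles. We do not know whether $\e^{-2-o(1)}$ always suffice. Finally, the metric of Theorem \ref{thm:main}(i) is continuous, but we have no control of its derivatives near the singular point. It would be interesting to find the H\"older regularity at which the rate $k^{-1/d+o(1)}$ is restored.

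\end{document}
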